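\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\claim}[2]{\smallskip\par(#1) \emph{#2}\par\smallskip\noindent}
\newcommand{\thm}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\QQ}{\mathbf Q}\newcommand{\NN}{\mathbf N}
\newcommand{\BB}{\mathbf B}\newcommand{\MM}{\mathbf M}\newcommand{\VV}{\mathbf V}
\newcommand{\YY}{\mathbf Y}\newcommand{\XX}{\mathbf X}\newcommand{\kk}{\mathbf k}
\newcommand{\Ql}{\bar{\mathbf Q}_l}\newcommand{\DD}{\mathbb D}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cG}{\mathcal G}
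\newcommand{\g}{\gamma}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\Lie}{Lie}

\title{$\ZZ/m$-graded Lie algebras and perverse sheaves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Contents}
\noindent Introduction.\\
1. Graded root systems.\\
2. Orbits.\\
3. Induction and restriction.\\
4. The principal block.\\
5. The algebra $H$.\\
6. Supports.\\
7. Stalks.\\
8. Proofs.

\section*{Introduction}

\sub{0.1}
Let $p$ be any prime and let $\kk$ be an algebraic closure of $\mathbf F_p$. Let $G$ be a connected reductive group over $\kk$, with Lie algebra $\fg$. The nilpotent $G$-orbits in $\fg$ are finite in number. For good $p$ they are classified as in characteristic $0$, see \cite{Ja}. For bad $p$ the classical groups were treated by Hesselink \cite{He} in 1979, and the last exceptional cases by Holt and Spaltenstein \cite{HS} in 1985; see \cite{LS} for a full account. New orbits appear for some bad primes and not for others. This paper determines how the local intersection cohomology of nilpotent orbit closures, in the principal block of a graded Lie algebra, depends on $p$.

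\sub{0.2}
Fix a maximal torus $T$ of $G$, with root system $R$ and Weyl group $W$. Fix $m\in\ZZ_{>0}\cup\{\infty\}$ and put $\ZZ/\infty=\ZZ$. A \emph{grading} is a homomorphism $\ZZ R\to\ZZ/m$. It gives decompositions $R=\sqcup_jR_j$ and $\fg=\oplus_j\fg_j$ with $\Lie T\subset\fg_0$. Let $G_0\supset T$ be the connected reductive subgroup with root system $R_0$. It acts on the variety $\cN$ of nilpotent elements of $\fg_1$. We assume:
\[
\text{$G_0$ has finitely many orbits on $\cN$.}\tag{F}
\]
The problem below needs (F) in order to make sense. The condition holds if $m=\infty$, if $p\nmid m$, or if $p$ is very good; otherwise it can fail (see 2.1, 2.2).

Let $\cI$ be the set of pairs $(\cO,\cE)$, where $\cO$ is a $G_0$-orbit in $\cN$ and $\cE$ is an irreducible equivariant local system on $\cO$. Let $\IC(\cO,\cE)$ be the corresponding simple perverse sheaf. Let $\cI_0\subset\cI$ be the principal block (see 3.2). We study the matrix $\MM$ indexed by $\cI_0\times\cI_0$ with entries
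\[
\MM_{(\cO,\cE),(\cO',\cE')}=\sum_k\bigl[\cH^{-k-\dim\cO}(\IC(\cO',\cE'))|_\cO:\cE\bigr]\,v^k\in\NN[v].
\]
This is the matrix of \cite[0.2]{LY4}, with the signs $(-1)^{\dim\cO'-\dim\cO}$ omitted.

For $m=1$ and good $p$, the matrix $\MM$ is given by the algorithm of \cite{L1}. For $m=1$, $G=Sp_{2n}$ and $p=2$, it is given by Kato's results on the exotic nilpotent cone, see \cite{Ka,AHS}. The graded case was studied for large $p$ by Lusztig \cite{L2,L3} and by Lusztig and Yun \cite{LY1,LY2,LY4}. In \cite{LY4}, a finite set $\BB$, a partition $\BB=\sqcup_{\omega\in\Theta}\BB^\omega$ and a matrix are attached to the graded root system. The main theorem \cite[0.3]{LY4} identifies this set and this matrix with $\cI_0$ and $\MM$ when $p$ is large. We write $\MM_0$ for the matrix $\MM$ in large characteristic, indexed by $\BB$ in this way. Our first result has no restriction on $p$.

\thm{Theorem 0.3}{Assume \textup{(F)}. There is a canonical bijection $h:\BB\to\cI_0$. It carries the matrix $\MM_p$ of \textup{1.8} to $\MM$. The matrix $\MM_p$ is defined in terms of the graded root system and of the Springer partitions, in characteristic $p$, of the closed subsystems of $R$.}

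\sub{0.4}
The \emph{Springer partition} of a root system groups together the irreducible representations of its Weyl group which the Springer correspondence for the Lie algebra attaches to the same nilpotent orbit. It involves no grading, and it is the only way in which $p$ enters $\MM_p$. We show in 8.4 that it is the partition defined combinatorially in \cite[0.7]{LY4}, unless $p$ is critical in the sense given below. For the classical types, $G_2$ and $F_4$ it is known explicitly in all cases \cite{X1,X2}.

\thm{Theorem 0.5}{Assume \textup{(F)}. The map $h$ induces a bijection from the set of classes of the relation $\sim$ on $\BB$ defined in \textup{1.8} to the set of $G_0$-orbits in $\cN$. The dimensions of the orbits are given by the function $d_p$ of \textup{1.8}.}

We say that the grading is \emph{standard} in characteristic $p$ if $\MM_p=\MM_0$. This means that the theorem of Lusztig and Yun holds without any change. The next two results say exactly when this happens.

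\thm{Theorem 0.6}{Assume \textup{(F)}. The number of $G_0$-orbits in $\cN$ is at least $\sharp\Theta$. Equality holds if and only if the grading is standard. In that case the classes of $\sim$ are the sets $\BB^\omega$.}

We say that $p$ is \emph{critical} for $R$ in the following two cases:
\begin{itemize}
\item $p=2$ and $R$ has a component $B_n$ or $C_n$ ($n\ge2$), $D_n$ ($n\ge6$), $F_4$, $E_7$ or $E_8$;
\item $p=3$ and $R$ has a component $G_2$ or $E_8$.
\end{itemize}

\thm{Theorem 0.7}{If $p$ is not critical for $R$, then every grading satisfying \textup{(F)} is standard. If $p$ is critical for $R$, then already the grading with $m=1$ is not standard.}

Thus, under (F), \cite[0.3]{LY4} holds for all $p\ge5$, including the bad prime $5$ for $E_8$. In types $A_n$, $D_4$, $D_5$ and $E_6$ it holds for all $p$.

\sub{0.8}
The arguments of \cite{L2,LY1,LY2} use $\mathfrak{sl}_2$-triples and cuspidal local systems. In characteristic $p$ we use neither. We keep the spiral induction and restriction of \cite{LY1}, and we show with Braden's theorem \cite{Br} that the principal block splits off. We then compare characteristics through an explicit algebra $H$. Algebras of this kind go back to Khovanov, Lauda and Rouquier; their realization as Ext algebras is due, in various settings, to Varagnolo and Vasserot \cite{VV}, Sauter \cite{Sa} and Webster \cite{We}. The idea of relating stalks to projective resolutions by means of weights is taken from Kato \cite{Ka}. Unlike \cite{Ka}, we do not assume that the stalks are pure. From the case of large $p$ we use the facts stated in 5.2.

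Two questions are not settled here; both concern critical primes only. We do not compute the Springer partitions for $(E_7,2)$, $(E_8,2)$ and $(E_8,3)$, which enter Theorem 0.3 as three finite tables. We also do not prove that the stalks are pure. For this reason $\MM_p$ is defined by minimal resolutions; see 7.4 for the relation with the orthogonalization used in \cite{LY4}.

\sub{0.9. Notation}
Sheaves have coefficients in $\Ql$, where $l\ne p$. Derived categories and Ext groups are equivariant, and $\DD$ is Verdier duality. A \emph{semisimple complex} is a finite direct sum of shifts of simple perverse sheaves; these simple perverse sheaves are said to \emph{occur} in it. Stabilizers $Z_\cG(x)$ are given their reduced structure. We write $\triangle$ for symmetric difference and $\hat W$ for the set of irreducible representations of $W$.

\section*{1. Graded root systems}

\sub{1.1}
This section contains the definitions used in Theorems 0.3 and 0.5. The statements in italics are proved in \S5 and \S6.

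Let $\YY$ and $\XX$ be the spaces of rational cocharacters and characters of $T$, and let $r=\dim T$. Let $W_0$ be the Weyl group of $R_0$. Consider the finitely many hyperplanes
\[
\{y;(y,\alpha)=0\}\quad(\alpha\in R_0),\qquad\{y;(y,\alpha)=1\}\quad(\alpha\in R_1)
\]
in $\YY$. For a chamber $\g$ of this arrangement and $y\in\g$, put
\[
R_0^\g=\{\alpha\in R_0;(y,\alpha)>0\},\quad R_1^\g=\{\alpha\in R_1;(y,\alpha)>1\},\quad d_\g=\sharp R_0^\g+\sharp R_1^\g .
\]
Put $\tau(\g,\g')=\sharp(R_1^\g\triangle R_1^{\g'})-\sharp(R_0^\g\triangle R_0^{\g'})$. On the $\QQ(v)$-vector space with basis $\{I_\g\}$ define a bilinear form by
\[
\la I_\g,I_{\g'}\ra=(1-v^2)^{-r}\sum_{w\in W_0}v^{\tau(\g,w\g')}.
\]
Let $\VV$ be the quotient by the radical. This is the space $\VV$ of \cite[1.2, B.3]{LY4}. Indeed, the form used there is a scalar multiple of ours, and it depends on an alcove only through the chamber containing it. For $m=\infty$ we have also translated the arrangement by the element $y_*$ in the span of the coroots such that $(y_*,\alpha)=N$ for $\alpha\in R_N$.

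Let $\BB$ be the canonical basis of $\VV$ \cite[1.6, B.6]{LY4}. We write $I_\g=\sum_{b\in\BB}N_{b,\g}b$.

\sub{1.2}
Let $y\in\YY$. For $N\in\ZZ$ let $R^y_N$ be the set of roots $\alpha$ of degree $N\bmod m$ with $(y,\alpha)=N$. Then $R^y=\sqcup_NR^y_N$ is a closed subsystem of $R$ with a $\ZZ$-grading. Let $\VV^y$ and $\BB^y$ be attached to it as in 1.1. Its hyperplanes are the hyperplanes of 1.1 which contain $y$. Hence each of its chambers $\g'$ contains a unique chamber $f_y(\g')$ of $R$ having $y$ in its closure.

By \cite[1.5, B.5]{LY4}, $I_{\g'}\mapsto I_{f_y(\g')}$ defines a linear map $f_y:\VV^y\to\VV$. Let $r_y:\VV\to\VV^y$ be its adjoint. For $b'\in\BB^y$ and $b\in\BB$ we write $b'\prec b$ if $b'$ has nonzero coefficient in $r_y(b)$. These notions depend only on the facet of $y$, so that it suffices below to consider finitely many $y$.
\claim{a}{For each $b'\in\BB^y$ there is $b\in\BB$ with $b'\prec b$.}%
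For a function $D:\BB\to\NN$ define $D^y:\BB^y\to\NN$ by
\[
D^y(b')=\min\{D(b);\ b'\prec b\}.
\]
We call $b'$ a \emph{$D$-leading term} of $b$ if $b'\prec b$ and $D^y(b')=D(b)$.

\sub{1.3}
\claim{a}{There is a linear map $\chi:\VV\to\QQ(v)$ with $\chi(I_\g)=v^{-d_\g}$ for all $\g$.}%
Let $\nu(b)\in\ZZ\cup\{-\infty\}$ be minus the order of vanishing of $\chi(b)$ at $v=0$.

\sub{1.4}
Fix a positive system $R_0^+$ and call $\g$ \emph{dominant} if $R_0^\g=R_0^+$. Let $S$ be the symmetric algebra of $\Ql\otimes\XX$, with $\XX$ in degree $2$. For dominant $\g$ let $S_\g$ be a copy of $S$ in which $1$ has degree $-d_\g$. Let $H$ be the graded algebra of endomorphisms of $\oplus_\g S_\g$ generated by the projections $1_\g$, the multiplications by elements of $S$, and the following operators:
\begin{itemize}
\item[(i)] if $R_1^{\g'}=R_1^\g\sqcup\{\alpha\}$, the identity $S_{\g'}\to S_\g$ and the multiplication by $\alpha$ from $S_\g$ to $S_{\g'}$, both of degree $1$;
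\item[(ii)] if $\alpha\in R_0^+$ and $\{y;(y,\alpha)=0\}$ is a wall of $\g$, the operator $\partial_\alpha=\alpha^{-1}(1-s_\alpha)$ on $S_\g$, of degree $-2$.
\end{itemize}
\claim{a}{The indecomposable graded projective right $H$-modules, up to shift, have a unique system of representatives $P_b$ $(b\in\BB)$ such that $P_b$ has graded multiplicity $N_{b,\g}$ in $1_\g H$ for all dominant $\g$. The algebra $\End_H(\oplus_bP_b)$ is noetherian and nonnegatively graded. Its part of degree $0$ is spanned by the projections onto the $P_b$.}

\sub{1.5}
Let $D:\BB\to\NN$ and let $b,c\in\BB$. Put
\[
P=\bigoplus_{b';\,D(b')\le D(b)}P_{b'},\qquad A=\End_H(P),\qquad M_c=\Hom_H(P,P_c).
\]
Take the minimal graded projective resolution of the right $A$-module $M_c$. Let $\mu_{ij}$ be the number of copies of $\Hom_H(P,P_b)$, with generator in degree $j$, in its $i$-th term. We set
\[
\MM[D]_{b,c}=\sum_{i,j}\mu_{ij}v^{j-i}.
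\]
For the function $D$ used below the sum is finite, see 7.3.

\sub{1.6}
Let $\hat\BB$ be the canonical basis attached to $R$ with $m=1$. It can be identified with $\hat W$, independently of $p$ (see 5.4). The Springer partition in characteristic $p$ thus becomes a partition of $\hat\BB$, whose parts we call \emph{Springer classes}.
\claim{a}{On each Springer class $C$ the function $\nu$ attains its maximum at a single element $t_C$, and $\nu(t_C)\ge0$.}%
Define $\delta:\hat\BB\to\NN$ by $\delta|_C=\nu(t_C)$.

\sub{1.7}
Assume that $m=\infty$. The construction 1.2, applied to the ungraded system and to $y_*$, gives back our graded system. Thus $\BB=\hat\BB^{y_*}$. Put $\tilde\delta=\delta^{y_*}:\BB\to\NN$.

Suppose that $t_C$ has exactly one $\delta$-leading term in $\BB$. We then call the set of all $\delta$-leading terms in $\BB$ of elements of $C$ a \emph{packet} of $\BB$. Packets of $\BB^y$ are defined in the same way, from the Springer partition of $R^y$.

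For $b,c\in\BB$ we write $b\sim c$ if, for some $y$, a packet of $\BB^y$ contains both a $\tilde\delta$-leading term of $b$ and a $\tilde\delta$-leading term of $c$.
\claim{a}{This is an equivalence relation.}

\sub{1.8}
Now let $m$ be arbitrary. Each $\BB^y$ carries the relation $\sim$ of 1.7.
\claim{a}{Consider the functions $D:\BB\to\NN$ such that $D\ge\nu$ and such that, for every $y$, $D^y$ is constant on each class of $\BB^y$. Among them there is a smallest one, denoted by $d_p$.}%
We define
\[
\MM_p=\MM[d_p].
\]
For $b,c\in\BB$ we write $b\sim c$ if, for some $y$, they have $d_p$-leading terms in $\BB^y$ which are equivalent.
\claim{b}{This is an equivalence relation. For $m=\infty$ it is the one in \textup{1.7}.}

\sub{1.9. Example}
Let $G=Sp_4$, $m=\infty$ and $G_0=GL_2$, with $\fg_1$ the space of symmetric $2\times2$ matrices. There are four dominant chambers, with $\sharp R_1^\g=0,1,2,3$. The corresponding elements of $\VV$ are
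\[
(v+v^{-1})b_0,\qquad b_2+b_0,\qquad b_3+b_1,\qquad(v+v^{-1})b_3,
\]
where $\BB=\{b_0,b_1,b_2,b_3\}$ and $\nu(b_k)=k$. For odd $p$, the element $b_1$ is a nontrivial local system on the open orbit and $d_p(b_1)=3$. For $p=2$ it is the constant sheaf on the line of alternating matrices and $d_2(b_1)=1$. The entry $(b_1,b_3)$ of $\MM_p$ is $0$ in the first case and $v^2$ in the second.

\section*{2. Orbits}

\sub{2.1}
The following argument is Richardson's \cite{Ri}.
\claim{a}{Let $\Lambda$ be $\kk^*$ or a finite subgroup of $\kk^*$. Let $\Lambda$ act compatibly on a connected group $\cG$ and on a variety $X$ on which $\cG$ is transitive. Then each orbit of $(\cG^\Lambda)^0$ on $X^\Lambda$ is open and closed.}%
Let $x\in X^\Lambda$. The map $\cG/Z_\cG(x)\to X$ is a $\Lambda$-equivariant homeomorphism, so we may assume that it is an isomorphism. Since $\Lambda$ is linearly reductive, $\Lie(\cG^\Lambda)=(\Lie\cG)^\Lambda$ maps onto $(T_xX)^\Lambda=T_x(X^\Lambda)$. Hence the orbit of $x$ is open. All orbits are open, so they are also closed.

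We deduce that (F) holds if $m=\infty$ or $p\nmid m$. Take for $\Lambda$ the group $\kk^*$, or the group of $m$-th roots of $1$. The grading gives an action of $\Lambda$ on $G$. Let $t\in\Lambda$ act on $\fg_j$ by $t^{j-1}$. The nilpotent $G$-orbits are finite in number, hence stable under scalars, and (a) applies to each of them.

If $p$ is very good, the nilpotent orbits are separable \cite[\S2]{Ja}. The tangent space to $\Ad(G)x\cap\fg_1$ at $x\in\cN$ then lies in $[\fg,x]\cap\fg_1=[\fg_0,x]$. So (F) holds for every $m$; this is Vinberg's argument.

\sub{2.2}
Here is an example in which (F) fails. Let $G=Sp_4$ and $p=m=2$. Give degree $1$ to the simple roots $\alpha$ (short) and $\beta$ (long), and let $B$ be the corresponding Borel subgroup. Let $U=\fg^\alpha+\fg^\beta+\fg^{2\alpha+\beta}\subset\cN$. The root subgroup of $\alpha+\beta$ acts trivially on $U$, because the only structure constant involved is $\pm2$. So $B\cap G_0$ acts on $U$ through the two-dimensional torus $T$.

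Consider the vectors of $U$ with nonzero components in $\fg^\alpha$ and $\fg^\beta$. By the Bruhat decomposition, an element of $G$ carrying one such vector to another lies in $B$. Hence these vectors meet infinitely many $G_0$-orbits.

From now on we assume (F).

\sub{2.3}
For $y\in\YY$ let $L^y\supset L_0^y\supset T$ be the connected reductive subgroups with root systems $R^y$ and $R_0^y$. Let $P^y$ be the parabolic subgroup of $G_0$ whose roots satisfy $(y,\alpha)\ge0$. Put
\[
\fp_1^y=\bigoplus_{\alpha\in R_1;\,(y,\alpha)\ge1}\fg^\alpha,\qquad
\fl_1^y=\bigoplus_{\alpha\in R_1;\,(y,\alpha)=1}\fg^\alpha .
\]
Then $\fp^y_1\subset\cN$ is $P^y$-stable. We omit the superscript $y$ when it is clear. If $N>0$ is an integer such that $\lambda=Ny$ is a cocharacter, we let $\kk^*$ act on $\fg_1$ by
\[
t\cdot z=t^{-N}\Ad(\lambda(t))z.\tag{a}
\]
The fixed space is $\fl_1$, and $\fp_1$ is the set of points having a limit as $t\to0$. By (F), each orbit $\cO\subset\cN$ is stable under scalars, hence under (a). So 2.1(a) gives:
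\claim{b}{Each $L_0$-orbit in $\cO\cap\fl_1$ is open and closed in $\cO\cap\fl_1$.}%
For $x\in\fl_1$, the group $Z_{L_0}(x)$ is the fixed group of $\lambda(\kk^*)$ in $Z_{G_0}(x)$. A torus acting on a connected group has connected fixed group. Hence the map of component groups $\pi_0Z_{L_0}(x)\to\pi_0Z_{G_0}(x)$ is injective, and we obtain:
\claim{c}{If $\cO'$ is an $L_0$-orbit in $\cO\cap\fl_1$, every irreducible equivariant local system on $\cO'$ is a summand of $\cE|_{\cO'}$ for some $(\cO,\cE)\in\cI$.}

\sub{2.4}
We show:
\claim{a}{For each orbit $\cO\subset\cN$ there are $y\in\YY$ and an $L_0^y$-orbit $\cO'\subset\cO\cap\fl_1^y$ such that the local systems $\cE|_{\cO'}$, for $(\cO,\cE)\in\cI$, are irreducible and pairwise nonisomorphic.}%
Let $x\in\cO$ and let $\Gamma=\{(g,t)\in G_0\times\kk^*;\Ad(g)x=tx\}$. It maps onto $\kk^*$, and so does a maximal torus $\tilde T$ of $\Gamma$. After conjugating $x$ we may assume that $\tilde T\subset T\times\kk^*$. The normalizer $N_\Gamma\tilde T$ acts on the rational cocharacters of $\tilde T$ through a finite group, and it preserves their second component. By averaging we find a fixed one of the form $(y,1)$. Then $x\in\fl_1^y$ and $N_\Gamma\tilde T\subset L_0^y\times\kk^*$.

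Since $\Gamma^0=Z_{G_0}(x)^0\,\tilde T$, the maximal tori of $\Gamma$ are conjugate under $Z_{G_0}(x)^0$. Hence every component of $Z_{G_0}(x)$ meets $N_\Gamma\tilde T$. Thus $\pi_0Z_{L_0}(x)\to\pi_0Z_{G_0}(x)$ is surjective, and (a) follows.

\sub{2.5}
We show:
\claim{a}{Let $m=\infty$. For each orbit $\cO$ there are $y\in\YY$ and $x\in\cO\cap\fl_1^y$ such that $\Ad(L^y)x\cap\fl_1^y$ is a single $L_0^y$-orbit.}%
Choose $x\in\cO$ so that $T$ contains a maximal torus $T_x$ of $Z_{G_0}(x)$. Let $y$ be the sum of $y_*$ and a general cocharacter of $T_x$. Then $L=Z_G(T_x)$ and $x\in\fl_1$. Choose $N>0$ such that $\lambda=Ny_*$ is a cocharacter. Put
\[
\Gamma=\{(g,t)\in L\times\kk^*;\Ad(g)x=t^Nx\}=Z_L(x)\rtimes\Lambda,\qquad\Lambda=\{(\lambda(t),t);t\in\kk^*\}.
\]
The centralizer of $\Lambda$ in $\Gamma$ is $Z_{L_0}(x)\times\Lambda$. So $T_x\times\Lambda$ is a maximal torus of $\Gamma$.

Suppose that $g\in L$ and $\Ad(g)x\in\fl_1$. Then $t\mapsto(g^{-1}\lambda(t)g,t)$ is a cocharacter of $\Gamma$. After multiplying $g$ on the right by an element of $Z_L(x)$, we may assume that its image lies in $T_x\times\Lambda$. Then $t\mapsto\lambda(t)^{-1}g^{-1}\lambda(t)g$ is a central cocharacter of $L$ with values in the derived group. It is therefore trivial, and $g\in L_0$. This proves (a).

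\section*{3. Induction and restriction}

\sub{3.1}
Let $\cD$ be the bounded $G_0$-equivariant derived category of $\cN$. Let $\cK$ be the $\QQ((v))$-vector space with basis the simple perverse sheaves in $\cD$. A semisimple complex $F$ has a class $[F]\in\cK$, with $[F[-1]]=v[F]$. The formula
\[
\la F,F'\ra=\sum_j\dim\Ext^j(\DD F,F')\,v^j
\]
defines a symmetric bilinear form on $\cK$. Its Gram matrix has entries in $\NN[[v]]$ and is a permutation matrix modulo $v$. So the form is nondegenerate. Moreover, if two semisimple complexes are orthogonal, then so are their summands.

\sub{3.2}
Let $y\in\YY$. Let $i:\fp_1\to\cN$ be the inclusion and $\pi:\fp_1\to\fl_1$ the projection. Put $u_0=\dim G_0/P$ and $u_1=\dim\ker\pi$. The action map $a:X^y=G_0\times^P\fp_1\to\cN$ is proper. For an $L_0$-equivariant complex $F'$ on $\fl_1$, let $\tilde F'$ be the $G_0$-equivariant complex on $X^y$ whose restriction to $\fp_1$ is $\pi^*F'$. Define
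\[
\Ind_yF'=a_!\tilde F'[u_0+u_1],\qquad\Res_yF=\pi_*i^!F[u_0-u_1].
\]
The restriction of $a^!F$ to $\fp_1$ is $i^!F[2u_0]$, so $\Res_y$ is right adjoint to $\Ind_y$. The functor $\Ind_y$ commutes with $\DD$. It preserves semisimple complexes, by the decomposition theorem \cite{BBD}.

If $y$ lies in a chamber $\g$, then $\fl_1=0$ and $L_0=T$. In this case we write $U_\g=\fp_1$, $X_\g=X^y$ and $K_\g=\Ind_y\Ql=a_!\Ql[d_\g]$. We have $K_{w\g}\cong K_\g$ for $w\in W_0$. A simple perverse sheaf is \emph{principal} if it occurs in some $K_\g$. This defines $\cI_0$, as in \cite[3.3]{LY4}. For any $y$ and any chamber $\g'$ of $R^y$, base change gives
\[
\Ind_yK_{\g'}\cong K_{f_y(\g')}.\tag{a}
\]

\sub{3.3}
We recall Braden's results \cite[Theorems 1 and 8]{Br}. Let $\kk^*$ act linearly on a vector space. Let $i_\pm$ be the inclusions of the sums of the weight spaces of weight $\ge0$ and $\le0$, and let $\pi_\pm$ be their projections to the fixed space. If $F$ is $\kk^*$-equivariant, then $\pi_{+*}i_+^!F\cong\pi_{-!}i_-^*F$, and this complex is pure if $F$ is pure.

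Let $F=\IC(\cO,\cE)$. Let $G_0\times\kk^*$ act on $\cN$ by $t^{-N}\Ad(g)$. By 2.4(a), for $N$ sufficiently divisible the stabilizer of a point $x\in\cO$ is $Z_{G_0}(x)\rtimes\kk^*$. It has the same component group as $Z_{G_0}(x)$. So $F$ is equivariant for $G_0\times\kk^*$, hence for the action 2.3(a). Since $F$ is pure over a finite field, so is $\Res_yF$. By \cite{BBD,Su}, it is a semisimple complex. We thus have linear maps $\Ind_y$ and $\Res_y$ on classes, and
\[
\la\Ind_yF',F\ra=\la F',\Res_yF\ra.\tag{a}
\]
We show:
\claim{b}{The complex $\Res_y\IC(\cO,\cE)$ is supported on $\bar\cO\cap\fl_1$. If $\cO'$ is an $L_0$-orbit in $\cO\cap\fl_1$, then $\IC(\cO',\cE')$ occurs in it if and only if $\cE'$ is a summand of $\cE|_{\cO'}$.}%
Since $\kk^*$ contracts $\fp_1$ to $\fl_1$, the complex $\Res_yF$ is a shift of $(i^!F)|_{\fl_1}$. This gives the first assertion. By 2.3(b), $\cO'$ is open in $\bar\cO\cap\fl_1$. Near $\cO'$, the complex $F$ is a shifted local system on the smooth variety $\cO$, and $\cO\cap\fp_1$ coincides with the attracting set of $\cO'$ in $\cO$. This set is smooth \cite{BB}. Hence $(i^!F)|_{\cO'}$ is a shift of $\cE|_{\cO'}$, and (b) follows.

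\sub{3.4}
We show:
\claim{a}{Only principal sheaves occur in $\Res_yK_\g$.}%
By duality it suffices to consider $\pi_!i^*K_\g$. The action 2.3(a) lifts to the smooth variety $X_\g$. As $a$ is proper, $a^{-1}(\fp_1)$ is the set of points of $X_\g$ having a limit as $t\to0$. It is partitioned by the $P$-orbits on the flag variety of $G_0$. Each part is an affine space bundle over a component of the fixed locus.

These components are $L_0\times^{B'}(U_{w\g}\cap\fl_1)$, where $w\in W_0$ and $B'$ is the Borel subgroup of $L_0$ with roots $R_0^{w\g}\cap R_0^y$. They are the varieties $X_{\g'}$ for the chambers $\g'\supset w\g$ of $R^y$. So $\pi_!i^*K_\g$ is a successive extension of shifts of complexes $K_{\g'}$. This proves (a).

\sub{3.5}
We show:
\[
\la K_\g,K_{\g'}\ra=\la I_\g,I_{\g'}\ra.\tag{a}
\]
We may assume that $\g,\g'$ are dominant. Let $B_0\subset G_0$ be the Borel subgroup with roots $R_0^+$. As in \cite[8.6]{CG}, $\Ext^j(K_\g,K_{\g'})$ is the equivariant Borel--Moore homology of $X_\g\times_\cN X_{\g'}$ in degree $d_\g+d_{\g'}-j$. The Bruhat decomposition cuts this variety into vector bundles over the $G_0/(B_0\cap{}^wB_0)$, with fibres $U_\g\cap U_{w\g'}$. The part indexed by $w\in W_0$ has dimension
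\[
\sharp R_0^++\ell(w)+\sharp(R_1^\g\cap R_1^{w\g'})=\tfrac12\bigl(d_\g+d_{\g'}-\tau(\g,w\g')\bigr).\tag{b}
\]
Its equivariant homology is free of rank one over $S$, and it lies in even degrees. So the long exact sequences split into short ones, and (a) follows.

\section*{4. The principal block}

\thm{Proposition 4.1}{Let $F\in\cD$ be a simple perverse sheaf. If $\la K_\g,F\ra\ne0$ for some $\g$, then $F$ is principal.}

We treat in turn the cases $m=1$, $m=\infty$ and $m<\infty$.

\sub{4.2}
Assume that $m=1$. Up to a shift, $\Ext^*(K_\g,F)=H_T^*(U_\g,i^!F)$. This is a free $S$-module, because $\Res_yF$ is a semisimple complex on a point for $y\in\g$. Since $U_\g^T=0$, the localization theorem shows that its rank is that of the $T$-equivariant costalk of $F$ at $0$. So the rank does not depend on $\g$. We may therefore assume that $U_\g=\fn$ is the sum of the positive root spaces. Let $\fn^-$ be the sum of the negative ones.

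By 3.5(b), $X_\g\times_\cN X_\g$ has dimension $\sharp R$. So $a$ is semismall, $K_\g$ is perverse, and $\dim(\cO\cap\fn)\le\frac12\dim\cO$ for every orbit $\cO$. It follows that $R\Gamma_c(\fn,\DD F)$ and $R\Gamma_c(\fn^-,F)$ lie in degrees $\le0$.

The nonzero complex $\Res_yF=R\Gamma(\fn,i^!F)$ is dual to the first of these. It is isomorphic to the second, by Braden's theorem for the adjoint action of a regular dominant cocharacter. Hence it lies in degree $0$. Thus $\Hom(K_\g,F)\ne0$, and $F$ is a summand of $K_\g$.

\sub{4.3}
Assume that $m=\infty$. We view $\fg_1$ as the space $\fl_1^{y_*}$ of the ungraded Lie algebra $\fg$. By 2.3(c) and 3.3(b), $F$ occurs in $\Res_{y_*}\hat F$ for some simple perverse sheaf $\hat F$ on the nilpotent cone of $\fg$. By 3.3(a) we have $\la\Ind_{y_*}K_\g,\hat F\ra\ne0$. By 3.2(a) and 4.2, $\hat F$ is principal. By 3.4(a), $F$ is principal.

\sub{4.4}
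Assume that $m<\infty$. We first show:
\claim{a}{The classes $[\Ind_yF']$, for all $y$ and all simple $F'$, span $\cK$.}%
By 3.1 and 3.3(a) it suffices to show that any nonzero $\xi\in\cK$ has $\Res_y\xi\ne0$ for some $y$. Among the $\IC(\cO,\cE)$ with nonzero coefficient in $\xi$, take one with $\dim\cO$ maximal. Choose $y$ and $\cO'$ as in 2.4(a). By 3.3(b), this is the only term of $\xi$ in whose restriction $\IC(\cO',\cE|_{\cO'})$ occurs. This proves (a).

By (a), $F$ occurs in some $\Ind_yF'$ with $F'$ simple. Then $\la F',\Res_yK_\g\ra\ne0$. By 3.4(a) and 4.3, $F'$ is principal. By 3.2(a), $F$ is principal. Proposition 4.1 is proved.

\sub{4.5}
The set of principal sheaves is stable under $\DD$. So 4.1 shows that all Ext groups between a principal and a nonprincipal simple perverse sheaf vanish, in both directions. Hence
\[
\cD=\cD_0\oplus\cD_1,\tag{a}
\]
where $\cD_0$ is generated by the principal sheaves and $\cD_1$ by the others. We show:
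\claim{b}{For every orbit $\cO$ we have $(\cO,\Ql)\in\cI_0$.}%
Let $j:\cO\to\cN$ be the inclusion. The object $j_!\Ql$ is indecomposable and has a nonzero map to a shift of $\IC(\cO,\Ql)$. So both lie in the same factor of (a). By 2.4(a), $\cO$ meets some $\fl_1^y$. This space lies in $U_\g$ for any chamber $\g$ whose closure contains $2y$. Now $\Ext^*(j_!\Ql,K_\g)$ is the equivariant Borel--Moore homology of the nonempty variety $a^{-1}(\cO)$, so it is nonzero. This proves (b).

\section*{5. The algebra $H$}

\sub{5.1}
Let $K$ be the sum of the $K_\g$ over the dominant chambers. Then $H^*_{G_0}(\cN,K)=\oplus_\g S_\g$. We show:
\claim{a}{The action of $\Ext^*(K,K)$ on $\oplus_\g S_\g$ is faithful, and its image is $H$.}%
The generators of $H$ lie in the image. Indeed, $S$ acts by cup product on $X_\g$. The operators 1.4(i) are, up to sign, the restriction and Gysin maps for the divisor $X_\g\subset X_{\g'}$. In the situation of 1.4(ii), take a general point $y$ of the wall. Then $X_\g\to X^y$ is a $\mathbf P^1$-bundle over $\cN$, and push-forward followed by pull-back gives $\pm\partial_\alpha$.

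By 3.5(a) it now suffices to find, for dominant $\g,\g'$, elements $\psi_w\in1_\g H1_{\g'}$ $(w\in W_0)$ of degree $\tau(\g,w\g')$ which are linearly independent over $S$. Join $\g$ to $w\g'$ by a segment which crosses the hyperplanes one at a time. Write the chambers met as $w_k\g_k$, with $w_k\in W_0$ and $\g_k$ dominant.

At a hyperplane $(y,\alpha)=1$ we have $w_{k+1}=w_k$, and $\g_k,\g_{k+1}$ are related as in 1.4(i). At a hyperplane $(y,\alpha)=0$ we have $\g_{k+1}=\g_k$ and $w_{k+1}=w_ks_{\alpha'}$, where $\alpha'$ is as in 1.4(ii). Let $\psi_w$ be the product of the corresponding generators. It has degree $\tau(\g,w\g')$. The reflections $s_{\alpha'}$ form a reduced expression of $w$. Hence $\psi_w=\sum_{w'\le w}c_{w'}w'$, where the $c_{w'}$ are rational functions and $c_w\ne0$. So the $\psi_w$ are independent, and (a) is proved.

We see also that $H$ is a finite module over its central subalgebra $S^{W_0}$.

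\sub{5.2}
Take a group with the same root datum and grading in a large characteristic different from $l$. We use the following facts about it, from \cite[3.3, 5.4, 7.2, 8.1--8.5]{LY4}.
\claim{a}{The set $\BB$ indexes the principal sheaves, in such a way that $b$ has graded multiplicity $N_{b,\g}$ in $K_\g$. The set $\Theta$ indexes the orbits, and $\BB^\omega$ consists of the sheaves attached to the orbit $\omega$.}
\claim{b}{For $\omega\in\Theta$ there is $y\in\YY$ with the following properties. The orbit $\omega$ contains the open $L_0^y$-orbit of $\fl_1^y$, and its dimension is $\dim X^y$. Every $b\in\BB^\omega$ has nonzero coefficient in $f_y(b')$ for some $b'\in\BB^y$.}%
Here $y$ is half of the cocharacter given by a graded $\mathfrak{sl}_2$-triple. For $b\in\BB^\omega$ we put $d_0(b)=\dim X^y$. Note that $\dim X^y$ does not depend on the characteristic.

\sub{5.3}
By 5.1(a), in any characteristic, $\Ext^*(K,-)$ is an equivalence from the semisimple complexes in $\cD_0$ to the finitely generated graded projective right $H$-modules. In large characteristic this and 5.2(a) give 1.4(a). The uniqueness there holds because the $I_\g$ span $\VV$.

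In characteristic $p$, the module $P_b$ corresponds to a shift of a principal sheaf. The shift is zero, because in both characteristics the graded multiplicities in $K_\g$ are invariant under $v\mapsto v^{-1}$ \cite[5.4.10]{BBD}. We obtain a bijection
\[
h:\BB\to\cI_0,\qquad h(b)=(\cO_b,\cE_b),\qquad\IC_b=\IC(\cO_b,\cE_b).
\]
It is characterized by $[K_\g]=\sum_bN_{b,\g}[\IC_b]$. Since $\DD K_\g\cong K_\g$, this characterization gives $\DD\IC_b\cong\IC_b$.

We embed $\VV$ in $\cK$ by $b\mapsto[\IC_b]$. By 3.5(a) this preserves the forms. By 3.2(a), $f_y$ becomes $\Ind_y$. By 3.3(a) and 3.4(a), $r_y$ becomes $\Res_y$.

The Poincar\'e series of $H^*_{G_0}(\cN,K_\g)$ is $(1-v^2)^{-r}v^{-d_\g}$. This proves 1.3(a), and shows that $(1-v^2)^{-r}\chi(b)$ is the Poincar\'e series of $H^*_{G_0}(\cN,\IC_b)$. This cohomology vanishes below degree $-\dim\cO_b$, and in that degree it is $H^0(\cO_b,\cE_b)$. Hence:
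\claim{a}{We have $\nu(b)\le\dim\cO_b$, with equality if and only if $\cE_b=\Ql$.}

\sub{5.4}
Let $m=1$ and $U_\g=\fn$, so that $K_\g$ is the Springer sheaf. For a simple root $\alpha$, a product of three generators of $H$ acts on $S_\g$ as $\alpha\partial_\alpha=1-s_\alpha$. By 3.5(a) we have $\dim\End(K_\g)=\sharp W$. So $\End(K_\g)=\Ql[W]$. This is the Springer action, normalized so that it induces the usual action on $S$.

By 4.2, every principal sheaf occurs in $K_\g$. Taking multiplicity spaces thus gives a bijection $\hat\BB\to\hat W$, which depends only on $H$. The Springer classes are the fibres of $b\mapsto\cO_b$. They depend only on $R$ and $p$, since passing to the adjoint group induces a finite bijective map of nilpotent cones \cite[2.7]{Ja}, compatible with the maps $a$.

Now 1.6(a) follows from 4.5(b) and 5.3(a). Moreover $\cE_{t_C}=\Ql$ and $\delta(b)=\dim\cO_b$.

\section*{6. Supports}

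\sub{6.1}
Let $y\in\YY$, $b\in\BB$ and $b'\in\BB^y$. From 3.3(b) and 3.4(a) we obtain:
\claim{a}{If $b'\prec b$, then $\cO_{b'}\subset\bar\cO_b$.}
\claim{b}{Let $\cO'$ be an $L_0$-orbit in $\cO_b\cap\fl_1$. The irreducible summands of $\cE_b|_{\cO'}$ are exactly the $\cE_{b'}$ with $b'\prec b$ and $\cO_{b'}=\cO'$.}%
We show:
\claim{c}{For each $b'$ there is $b$ with $b'\prec b$ and $\cO_{b'}\subset\cO_b$.}%
By 2.3(c) and 3.3(b), $\IC_{b'}$ occurs in $\Res_yF$ for some $F=\IC(\cO,\cE)$ with $\cO\supset\cO_{b'}$. Then $\la\Ind_y\IC_{b'},F\ra\ne0$, so $F$ is principal by 3.2(a) and 4.1. This proves (c) and 1.2(a).

Call $D:\BB\to\NN$ \emph{admissible} if $D(b)$ depends only on $\cO_b$ and is strictly increasing for the closure order. From (a) and (c) we deduce:
\claim{d}{If $D$ is admissible, then $D^y(b')$ is the value of $D$ on the $G_0$-orbit containing $\cO_{b'}$. Hence $b'$ is a $D$-leading term of $b$ if and only if $b'\prec b$ and $\cO_{b'}\subset\cO_b$.}

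\sub{6.2}
Assume that $m=\infty$. We apply 6.1 to the ungraded Lie algebra, the point $y_*$ and the admissible function $\delta$. Let $\cO_C$ be the $G$-orbit attached to a Springer class $C$. We find that $\tilde\delta(b)=\dim\Ad(G)\cO_b$. The $\delta$-leading terms of the elements of $C$ are the $b\in\BB$ with $\cO_b\subset\cO_C$. By 6.1(b):
\claim{a}{The $\delta$-leading terms of $t_C$ in $\BB$ are in bijection with the $G_0$-orbits in $\cO_C\cap\fg_1$.}%
So the packets are the sets $\{b;\cO_b=\cO\}$ for the orbits $\cO$ such that $\Ad(G)\cO\cap\fg_1=\cO$. We show:
\claim{b}{We have $b\sim c$ in the sense of \textup{1.7} if and only if $\cO_b=\cO_c$.}%
By 2.3(b), any orbit $\cO$ is closed in $\Ad(G)\cO\cap\fg_1$. Hence $\tilde\delta$ is admissible. If $b\sim c$, then by 6.1(d) the orbits $\cO_b$ and $\cO_c$ contain a common $L_0^y$-orbit, so they are equal.

Conversely, suppose that $\cO_b=\cO_c$. By 2.5(a), this orbit contains an $L_0^y$-orbit which gives a packet of $\BB^y$, for some $y$. By 6.1(b),(d), the packet contains $\tilde\delta$-leading terms of $b$ and of $c$. This proves (b) and 1.7(a).

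\sub{6.3}
Let $m$ be arbitrary and put $d(b)=\dim\cO_b$. We show:
\claim{a}{The function $d$ is the smallest of the functions considered in \textup{1.8(a)}.}%
It is one of these functions, by 5.3(a), 6.1(d) and 6.2(b). Let $D$ be another. We prove that $D(b)\ge d(b)$ by descending induction on $d(b)$.

Choose $y$ and $\cO'$ for $\cO_b$ as in 2.4(a). By 6.1(b) and 4.5(b), there are $b',t'\in\BB^y$ corresponding to $(\cO',\cE_b|_{\cO'})$ and $(\cO',\Ql)$. We have $b'\prec b$ and $b'\sim t'$. Hence
\[
D(b)\ge D^y(b')=D^y(t')=D(c)
\]
for some $c\in\BB$ with $t'\prec c$. By 6.1(a) we have $\cO_b\subset\bar\cO_c$. If $\cO_c\ne\cO_b$, then $d(c)>d(b)$, and $D(c)\ge d(c)$ by induction. If $\cO_c=\cO_b$, then $\cE_c|_{\cO'}$ contains $\Ql$. By the choice of $\cO'$ this forces $\cE_c=\Ql$, so $D(c)\ge\nu(c)=d(b)$. This proves (a). Thus 1.8(a) holds, and $d_p=d$.

Finally we show:
\claim{b}{We have $b\sim c$ in the sense of \textup{1.8} if and only if $\cO_b=\cO_c$.}%
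By 6.1(b),(d) and 6.2(b), the relation $b\sim c$ means that $\cO_b$ and $\cO_c$ contain a common $L_0^y$-orbit of $\fl_1^y$, for some $y$. By 2.4(a) this is equivalent to $\cO_b=\cO_c$. This proves (b) and 1.8(b).

\section*{7. Stalks}

\sub{7.1}
Fix $b,c\in\BB$ and put $n=d_p(b)$. Let $A$, $M_c$ and $\mu_{ij}$ be as in 1.5, for $D=d_p$. Let $\cL$ be the sum of the $\IC_{b'}$ with $d_p(b')\le n$, and let $\mathcal T$ be the triangulated category which these sheaves generate. Put $\Phi=\Ext^*(\cL,-)$. By 5.3 we have $A=\Phi(\cL)$ and $M_c=\Phi(\IC_c)$.

Let $\iota:\cN_n\to\cN$ be the inclusion of the closed union of the orbits of dimension $\le n$. Put $F_0=\iota_*\iota^!\IC_c$. For $F$ supported on $\cN_n$ we have $\Ext^*(F,F_0)=\Ext^*(F,\IC_c)$. Taking $F=\cL$ gives $\Phi(F_0)=M_c$. Taking for $F$ the component of $F_0$ in $\cD_1$, we see that this component is zero. So $F_0\in\mathcal T$.

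\sub{7.2}
Choose a finite field $\mathbf F_q$ over which $G$ and $T$ are split and all orbits are defined, and choose $q^{1/2}\in\Ql$. Give $K_\g$ the structure $a_!\Ql[d_\g](d_\g/2)$ over $\mathbf F_q$. Then Frobenius acts by $q^{j/2}$ on $H^j_{G_0}(\cN,K)$. By 5.1(a) it acts by $q^{j/2}$ on $\Ext^j(K,K)$.

Morphisms over $\mathbf F_q$ map onto the Frobenius invariant morphisms over $\kk$, with kernel of square zero \cite[5.1.2.5]{BBD}. Lifting idempotents of $\End(K)$, we get structures over $\mathbf F_q$ on the principal sheaves such that Frobenius acts by $q^{j/2}$ on every $\Ext^j$ between them.

We construct inductively distinguished triangles over $\mathbf F_q$
\[
F_{i+1}\to Q_i\to F_i\to F_{i+1}[1]\qquad(i\ge0).
\]
Suppose that Frobenius acts by $q^{j/2}$ on the part of degree $j$ of $\Phi(F_i)$. Then a homogeneous element of $\Ext^j(\IC_{b'},F_i)$ comes from a morphism $\IC_{b'}[-j](-j/2)\to F_i$ over $\mathbf F_q$. We take for $Q_i\to F_i$ a sum of such morphisms, with $d_p(b')\le n$, such that $\Phi(Q_i)\to\Phi(F_i)$ is a projective cover. Then $\Phi(F_{i+1})$ is its kernel, so the induction continues.

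The $\Phi(Q_i)$ form the minimal resolution of $M_c$. We have:
\claim{a}{For each $i$ the composite $F_i\to F_{i+N}[N]$ is zero over $\kk$, if $N$ is large.}%
Indeed, each map $F_i\to F_{i+1}[1]$ induces zero on $\Phi$. If an object is a successive extension of $N$ shifts of summands of $\cL$, then any morphism from it is killed by $N$ consecutive maps of this kind, by induction on $N$. We apply this to the identity of $F_i\in\mathcal T$.

\sub{7.3}
For $F\in\mathcal T$ put
\[
\phi^k(F)=\Hom\bigl(\cH^{-n}(\IC_b)|_{\cO_b},\,\cH^{k-n}(F)|_{\cO_b}\bigr).
\]
This is a cohomological functor, since equivariant local systems on $\cO_b$ are semisimple. We get exact sequences, compatible with Frobenius,
\[
\phi^k(F_{i+1})\to\phi^k(Q_i)\to\phi^k(F_i)\to\phi^{k+1}(F_{i+1})\to\phi^{k+1}(Q_i).
\]
The orbit $\cO_b$ is open in $\cN_n$. Hence $\phi^k(Q_i)$ has dimension $\mu_{ik}$, and Frobenius acts on it by $q^{k/2}$. The maps $\phi^k(Q_{i+1})\to\phi^k(Q_i)$ vanish, because the resolution is minimal.

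We indicate by a subscript $z$ the generalized $z$-eigenspace of Frobenius. Suppose that $z\ne q^{j/2}$ for all $j\ge k$. Then the maps
\[
\phi^k(F_i)_z\to\phi^{k+1}(F_{i+1})_z\to\phi^{k+2}(F_{i+2})_z\to\cdots
\]
are all injective. By 7.2(a), $\phi^k(F_i)_z=0$.

Now let $z=q^{j/2}$. Since $\phi^{j+1}(F_{i+1})_z=0$, the map $\phi^j(Q_i)\to\phi^j(F_i)_z$ is onto for every $i$. Applying this to $i+1$, we see that $\phi^j(F_{i+1})_z\to\phi^j(Q_i)$ is zero. It follows that
\[
\phi^j(F_i)_z\cong\phi^j(Q_i),\qquad\phi^k(F_i)_z\cong\phi^{k+1}(F_{i+1})_z\quad(k<j).
\]
Hence
\[
\dim\phi^{j-i}(F_0)_{q^{j/2}}=\mu_{ij},\qquad\dim\phi^k(F_0)=\sum_{j-i=k}\mu_{ij}.\tag{a}
\]
In particular, only finitely many $\mu_{ij}$ are nonzero.

Both $\IC_c$ and $\cE_b$ are self-dual, by 5.3. So, by Verdier duality on $\cO_b$, the number $\dim\phi^k(F_0)$ is the multiplicity of $\cE_b$ in $\cH^{-k-n}(\IC_c)|_{\cO_b}$. We have proved:
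\[
\MM_{h(b),h(c)}=\MM[d_p]_{b,c}.\tag{b}
\]

\sub{7.4}
Taking the Euler characteristic of the resolution of $M_c$ gives the following. The polynomial $\sum_{i,j}(-1)^i\mu_{ij}v^j$ is the coefficient of $b$ in the orthogonal projection of $c$ to the span of $\{b';d_p(b')\le n\}$. By 7.3(a), the $\mu_{ij}$ with $i>0$ vanish exactly when the $\cE_b$-isotypic part of the stalk of $\IC_c$ is pure. So the stalks counted with signs and weights are always given by linear algebra in $\VV$, as in \cite[A.4]{LY4}. The algebra $H$ is needed in the formula only to separate the cohomological degrees.

\section*{8. Proofs}

\sub{8.1}
Theorem 0.3 follows from 5.3 and 7.3(b). Theorem 0.5 follows from 4.5(b) and 6.3. These results apply also in large characteristic. Hence $\MM_0=\MM[d_0]$, and $d_0$ is the function which 1.8 produces from the Springer partitions of large characteristic.

\sub{8.2}
Let $\omega\in\Theta$ and let $y$ be as in 5.2(b). In characteristic $p$, let $\Sigma_\omega$ be the image of $a:X^y\to\cN$. It is closed and irreducible. Let $\cO_\omega$ be its dense orbit. Any $b\in\BB^\omega$ has nonzero coefficient in some $f_y(b')$, so $\IC_b$ occurs in $\Ind_y\IC_{b'}$. Therefore
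\[
\cO_b\subset\Sigma_\omega,\qquad\nu(b)\le d_p(b)\le\dim\Sigma_\omega\le d_0(b)\qquad(b\in\BB^\omega).\tag{a}
\]
Let $t_\omega\in\BB^\omega$ be the element given by the constant local system in large characteristic. Then $\nu(t_\omega)=d_0(t_\omega)$, so equality holds throughout (a) for $b=t_\omega$. By 5.3(a),
\[
h(t_\omega)=(\cO_\omega,\Ql),\qquad\dim\cO_\omega=\dim X^y.\tag{b}
\]
Since $h$ is injective, the orbits $\cO_\omega$ are distinct. So there are at least $\sharp\Theta$ orbits.

\sub{8.3}
To prove Theorem 0.6 it remains to show that the following are equivalent:
\begin{itemize}
\item[(i)] every orbit is one of the $\cO_\omega$;
\item[(ii)] $d_p=d_0$;
\item[(iii)] $\MM_p=\MM_0$.
\end{itemize}
Indeed, by 8.2(a), condition (ii) implies that $\cO_b=\cO_\omega$ for all $b\in\BB^\omega$.

By 8.1, (ii) implies (iii).

Suppose that (i) fails. By 4.5(b) there is $b$ with $\cE_b=\Ql$ and $\cO_b$ different from all $\cO_\omega$. Let $\omega$ be such that $b\in\BB^\omega$. Then $b\ne t_\omega$, so the entry $(b,t_\omega)$ of $\MM_0$ is zero. On the other hand $\cO_b\subset\bar\cO_\omega$, and the lowest cohomology sheaf of $\IC(\cO_\omega,\Ql)$ contains the constant sheaf on $\bar\cO_\omega$. So the same entry of $\MM_p$ is nonzero. Thus (iii) implies (i).

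Assume (i), and let $\omega,y$ be as in 8.2. Let $\cO'$ be the open $L_0$-orbit in $\fl_1$. We show:
\[
\cO'\subset\cO_\omega.\tag{a}
\]
By 5.3(a), $(\cO',\Ql)$ corresponds to the unique $u\in\BB^y$ with $\nu(u)=\dim\fl_1$. So $u$ is the same in all characteristics. By (i) we have $\cO'\subset\cO_{\omega'}$ for some $\omega'$, and then $u\prec t_{\omega'}$ by 6.1(b). We read this relation in large characteristic. By 6.1(a) and 5.2(b), the orbit $\omega$ lies in the closure of the orbit $\omega'$. Hence $\dim\cO_{\omega'}\ge\dim\cO_\omega$, by 8.2(b). Since $\cO_{\omega'}\subset\Sigma_\omega$, (a) follows.

Next we show:
\claim{b}{If $\cO_c=\cO_\omega$, then $c$ has nonzero coefficient in $f_y(c')$ for some $c'\in\BB^y$.}%
Let $x\in\cO'$. By 8.2(b), every $G_0$-orbit in $a^{-1}(\cO_\omega)$ is dense in $X^y$. So $a^{-1}(\cO_\omega)$ is the orbit of $(1,x)$, whose stabilizer is $Z_P(x)$. Put $F'=\IC(\cO',\cE_c|_{\cO'})$. Its summands are principal, by 6.1(b).

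On $a^{-1}(\cO_\omega)$ the complex $\tilde F'$ is a shifted local system. An element $g\in Z_P(x)$ acts on its stalk $(\cE_c)_x$ through its Levi component $\bar g$. With $\lambda$ as in 2.3, we have $\bar g=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$, and these conjugates all lie in $Z_{G_0}(x)$. So $g$ and $\bar g$ lie in the same component of $Z_{G_0}(x)$, and the local system is $a^*\cE_c$. Thus $(\Ind_yF')|_{\cO_\omega}$ is a shift of $a_*a^*\cE_c$, which contains $\cE_c$. As $\cO_\omega$ is open in $\Sigma_\omega$, the sheaf $\IC_c$ occurs in $\Ind_yF'$. This proves (b).

Reading (b) in large characteristic gives $d_0(c)\le\dim X^y=d_p(c)$. By (i) this applies to every $c\in\BB$. Together with 8.2(a) it gives (ii). Theorem 0.6 is proved.

\sub{8.4}
We prove Theorem 0.7. We use the number of nilpotent $G$-orbits in $\fg$. It depends only on $R$ and $p$, and it is multiplicative over the components of $R$. For good $p$ it is the same as in large characteristic \cite{Ja}. For bad $p$ we need the following values \cite{He,Sp,HS,LS}.
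\[
\begin{array}{c|ccccccccc}
 &B_2&D_4&D_5&D_6&G_2&F_4&E_6&E_7&E_8\\ \hline
p\ge5&4&12&16&31&5&16&21&45&70\\
p=3&4&12&16&31&6&16&21&45&71\\
p=2&5&12&16&32&5&22&21&47&80
\end{array}
\]
For $D_n$ and $p=2$ one counts the pairs of partitions $(\kappa,\kappa')$ of total size $n$ with $\kappa'_i\le\kappa_i$ for all $i$; the pairs with $\kappa=\kappa'$ are counted twice.

Assume that $p$ is not critical for $R$. Then it is not critical for any closed subsystem $R'$ of $R$. For $p=3$ this holds because $G_2$ and $E_8$ are not proper subsystems of an irreducible root system. For $p=2$ it holds because the closed subsystems of $A_n,D_4,D_5,E_6,G_2$ have only components of these types.

By the table and Theorem 0.6 for $m=1$, the Springer partition of each such $R'$ is that of large characteristic. By 8.1 we get $d_p=d_0$ for every grading satisfying (F). This proves the first assertion of Theorem 0.7.

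\sub{8.5}
Assume that $p$ is critical for $R$. By Theorem 0.6 and multiplicativity, we may assume that $R$ is irreducible. If $R$ appears in the table, we are done. Otherwise $p=2$, and $R$ has a Levi subsystem $R'$ of type $B_2$ or $D_6$.

The prime $2$ is not critical for the proper closed subsystems of $R'$, so their $\ZZ$-gradings are standard. Suppose that all $\ZZ$-gradings of $R'$ were standard as well. Then, for $R'$ with $m=1$, the relations $\sim$ used in 1.8(a) would be those of large characteristic. This would give $d_p=d_0$, contrary to 8.3 and the table. So $R'$ has a $\ZZ$-grading which is not standard.

Choose simple roots of $R'$ of nonnegative degree, and extend them to a set of simple roots of $R$. Give degree $2$ to the new simple roots. This $\ZZ$-grading of $R$ has the same sets $R_0$ and $R_1$, hence the same orbits. By Theorem 0.6 it has more orbits than in large characteristic.

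By 6.2(a), the number of orbits for a $\ZZ$-grading of $R$ is determined by the Springer partition of $R$. So this partition differs from that of large characteristic. By Theorem 0.6, the grading with $m=1$ is not standard. Theorem 0.7 is proved.

\end{document}
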